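# Invariant manifolds as the exact boundaries of the origin-fate map in a two-dimensional galactic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the escape of stars from the central region of a rotating two-dimensional galactic model, at energies slightly above that of the Lagrange points $L_1$ and $L_2$. Numerical work has indicated that stable and unstable manifolds shape the future and the past of these orbits. We prove that the manifolds of the two Lyapunov orbits determine the boundaries completely: the boundary of each fate region is the closure of the corresponding stable manifold, and likewise for origins. The result holds for all masses, flattenings and pattern speeds for which the openings exist, and it needs neither a global surface of section nor convexity. We also obtain a logarithmic law for the escape time and a square-root bound on the width of regions of constant fate. Finally, we classify the possible origin-fate maps and show that their boundaries are fractal for almost all parameters.

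## 1. Introduction

In the manifold theory of barred galaxies, rings and spiral arms are fed by stars that leave the bar through two openings near $L_1$ and $L_2$, guided by the invariant manifolds of the Lyapunov periodic orbits [1, 2]. Computed escape basins of such models look fractal [3, 4]. For other open Hamiltonian systems, Aguirre and Sanjuán [5] found numerically that the basins become completely mixed as the exits shrink.

Theron and Skokos [6] applied Lagrangian descriptors and the origin-fate map (OFM) of [7] to a model made of two Miyamoto disks. The OFM labels an initial condition by the openings through which its orbit enters and leaves the central region. Their computations indicate that stable manifolds mainly govern the future of orbits and unstable manifolds the past, and that smaller openings increase the sensitivity to initial conditions. Some features of their maps were not outlined by the computed manifolds, which they attributed to the short integration time.

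An exact correspondence does not follow from Conley's local description of an opening [8]. Take $H=\frac12(p_x^2+p_y^2+y^2)+U(x)$, where $U$ has two exits at height $0$ and a higher barrier between them. At energies above that barrier, the two fates are separated by the stable manifold of the periodic orbit on the barrier, which stays away from the manifolds of the exits. Such hidden bottlenecks have to be excluded.

When the flow reduces to a global area-preserving map, one can use McGehee's area argument [9] and lobe dynamics [10]. The strongest substitutes for such a map are the transverse foliations of de Paulo and Salomão [11] and of Liu and Salomão [12–14]. They yield connections between Lyapunov orbits, and positive entropy provided the manifolds do not coincide. They require convexity or index conditions which, to our knowledge, have not been verified for the model of [6].

In this paper we prove the exact correspondence for small openings (Theorem 1), classify the resulting OFMs (Theorem 2), and show that coincidence of the manifolds is exceptional (Theorem 3). The alternative between coincidence and chaos in Theorem 2 is of the kind found in [11–13]. The main new points are the identification of the basin boundaries and the removal of coincidence for almost all parameters.

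The method compares two quantities along a family of escaping orbits. Long orbits have large action, and this forces the curve of exit points to wind many times in the small exit disk. The linearized flow cannot rotate fast enough to produce that winding. Relations between winding and the rotation of tangent vectors appear in [15, 16], and relations between action and winding in [17]. The positivity of the action is analogous to the contact property in [18].

Section 2 presents the model, and Sect. 3 develops the comparison of action and rotation. The three theorems are proved in Sect. 4. Section 5 summarizes them and states their limitations.

## 2. The Hamiltonian model and its openings

With $G=1$, $p_x=\dot x-\Omega y$ and $p_y=\dot y+\Omega x$, the model of [6] is

$$H=\tfrac12(p_x^2+p_y^2)-\Omega(xp_y-yp_x)+\varphi(\rho),\qquad \varphi(\rho)=-\sum_{i=1}^2\frac{M_i}{\sqrt{\rho+c_i^2}},\qquad \rho=x^2+\frac{y^2}{q^2}.$$

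We assume $M_1>0$, $M_2\ge0$, $c_i>0$, $q>1$, $\Omega>0$ and $q^2\Omega^2<\sum M_i/c_i^3$. The last inequality says that $L_1$ and $L_2$ exist. The values in [6] are $M_1=2.05$, $M_2=25.47$, $c_1=0.495$, $c_2=7.778$, $q=1.2$ and $\Omega<0.34$ in model units, and they satisfy these assumptions.

Put $\psi(\rho)=\varphi(\rho)-\frac12q^2\Omega^2\rho$ and $\Omega_*=\Omega\sqrt{q^2-1}$. Then

$$H=\tfrac12(\dot x^2+\dot y^2)+\psi(\rho)+\tfrac12\Omega_*^2x^2. \tag{1}$$

The function $\psi$ is strictly concave, with maximum $E_L$ at some $\rho_L>0$. The points $L_{1,2}$ lie at $x=0$, $y=\pm q\sqrt{\rho_L}$, and the critical central region is the compact set $\mathcal K=\{H=E_L,\ \rho\le\rho_L\}$.

Let $X$ be the Hamiltonian vector field and $\alpha=\frac12(p_x\,dx-x\,dp_x+p_y\,dy-y\,dp_y)$. The integral of $\alpha$ along a curve is its *action*. Direct substitution gives

$$\alpha(X)=H-\psi(\rho)+\rho\psi'(\rho),\qquad\text{so}\quad \alpha(X)>0\ \text{ on }\ \mathcal K\setminus\{L_1,L_2\}. \tag{2}$$

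At $L_j$ the effective potential in (1) has second derivatives $\Omega_*^2$ in $x$ and some $-b<0$ in $y$. The squared eigenvalues are the roots of $z^2+(\Omega_*^2-b+4\Omega^2)z-b\Omega_*^2$. This polynomial is negative at $0$ and at $-\Omega_*^2$. Hence the eigenvalues are $\pm\lambda$ and $\pm i\omega$, with

$$\omega>\Omega_*. \tag{3}$$

By the Moser–Rüssmann theorem [19], there are real-analytic canonical coordinates near $L_1$, with positions $s,\xi$ and momenta $u,\eta$, in which

$$H=E_L+h(su,I),\qquad h=-\lambda\,su+\omega I+\dots,\qquad \zeta=\eta+i\xi=\sqrt{2I}\,e^{i\theta}.$$

No small divisors occur, and the size of the chart and its bounds are locally uniform in the parameters. The flow is

$$\dot s=-\Lambda s,\qquad \dot u=\Lambda u,\qquad \dot\zeta=i\nu\zeta,$$

where $\Lambda,\nu>0$ are analytic functions of the integrals $su$ and $I$. We choose signs so that $\mathcal K$ lies in $s,u\ge0$. The symmetry $S=-\mathrm{Id}$ carries this chart to $L_2$.

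Let $E=E_L+\varepsilon$ with $\varepsilon>0$ small. On this level, $I$ is a function of $su$ with derivative $\Lambda/\nu>0$. We denote its value at $su=0$ by $I_*$. The Lyapunov orbit $\gamma_j=\{s=u=0\}$ has Lyapunov exponent $\Lambda_E$ and action

$$J=2\pi I_*=2\pi\varepsilon/\omega+O(\varepsilon^2),$$

which is the flux through one opening.

The *central region* $\mathcal M$ is the compact part of the level bounded by the two spheres $s+u=0$. It tends to $\mathcal K$ as $\varepsilon\to0$. An orbit *escapes* when it crosses one of these spheres outwards. We use this standard dividing surface in place of the circle of [6]. In the interior of $\mathcal M$ we define the following sets.

- $F_j$ consists of the points whose orbit first escapes through opening $j$, and $t_{\rm e}$ is the escape time. $O_j$ is its analogue in backward time. These sets are open.
- $W^s_j$ and $W^u_j$ consist of the points whose orbit stays in $\mathcal M$ and tends to $\gamma_j$ in forward and backward time, respectively.
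- The OFM classes are $C_{ij}=O_i\cap F_j$.

A missing index means the union over $j=1,2$. Closures and boundaries are taken in the interior of $\mathcal M$. Since volume is finite and preserved, $F$ and $O$ agree up to a null set.

The reflection $R(x,y,p_x,p_y)=(-x,y,p_x,-p_y)$ reverses time and fixes each $L_j$. It carries a chart of the above kind to another one with $s$ and $u$ exchanged. Orbit by orbit, it therefore exchanges $F_j$ with $O_j$ and $W^s_j$ with $W^u_j$, and every statement about fates has a counterpart for origins.

Let $N(\delta)$ be the union of the two boxes $|s|,|u|\le\delta$ in $\mathcal M$. We shall fix two sizes $\delta_0>2\delta$, independent of $\varepsilon$. The faces of the boxes are transverse to the flow and are parametrized by $\zeta$. On them $\alpha=I\,d\theta$ up to an exact form. The *exit disk* and the *entrance disk* of opening $j$ are

$$D_j=\{s=\delta,\ u\le0\},\qquad D_j'=\{u=\delta_0,\ s\le0\}.$$

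Each is the round disk $I\le I_*$ of area $J$. Moreover $\partial D_j\subset W^s_j$ and $\partial D_j'\subset W^u_j$.

Set $Z_j=F_j\cup W^s_j$. The orbit of a point of $Z_j$ meets $D_j$ exactly once during its stay in $\mathcal M$, at a signed *arrival time* $\tau$. Suppose that $\tau$ is continuous along an arc $\sigma(t)\subset Z_j$. Then it is locally given by an analytic transition map between sections. We write $\zeta(t)\in D_j$ for the *exit curve* and $A(t)$ for the action of the orbit from $\sigma(t)$ to $\zeta(t)$. Since $d\alpha$ vanishes on the surface swept by these orbits,

$$A(t_2)-A(t_1)=\int_{\zeta[t_1,t_2]}\alpha-\int_{\sigma[t_1,t_2]}\alpha. \tag{4}$$

## 3. Action, rotation and invariant manifolds

Consider a Lagrangian plane spanned by the columns of a matrix with position block $Q$ and momentum block $P$. Let $\mu=\arg\det(P+iQ)$, and let $\Delta\mu$ be its continuous increment under the linearized flow. We have $|\dot\mu|\le2\|D^2H\|$. We use two further standard facts [20].

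**(R1)** Write a symplectic matrix as $z\mapsto az+b\bar z$ on $\mathbb C^2$, so that $\|a^{-1}b\|<1$. For a unitary frame $U$,
$$\det(aU+b\bar U)=\det a\,\det U\,\det(1+a^{-1}b\,\bar UU^{-1}),$$
and the last factor has a continuous argument in $(-\pi,\pi)$. Hence changing the initial plane changes $\Delta\mu$ by less than $2\pi$. Passing to the chart at $L_j$ also changes it by a bounded amount.

**(R2)** Since $\partial^2H/\partial p^2$ is positive definite, the two eigenvalues of the unitary matrix $(P+iQ)(P-iQ)^{-1}$ cross $1$ only counterclockwise. Its determinant is $e^{2i\mu}$. Hence $\Delta\mu\ge-2\pi$ on every time interval.

For an orbit segment, let $T_0$ be the time spent outside $N(\delta)$, and let $\Theta=\int\nu\,dt$, taken over the time spent inside.

**Lemma 1.** *For every small $\delta_0$ there are $\delta,k_1,k_2>0$ such that the following holds for all small $\varepsilon$. If an orbit segment in $\mathcal M$ starts outside the interior of $N(\delta_0)$ and ends outside the interior of $N(\delta)$, then its action $A$ and every Lagrangian plane carried along it satisfy*

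$$A\ge I_*\Theta+k_1T_0,\qquad -2\pi\le\Delta\mu\le\Theta+k_2T_0. \tag{5}$$

*Proof.* The segment makes $n$ complete passages through $N(\delta)$, each from $s=\delta$ to $u=\delta$ with $su>0$. Each passage is preceded by its own approach, during which $s$ falls from $\delta_0$ to $\delta_0/2$. An approach lasts at least some time $t_1>0$, so $n\le T_0/t_1$.

By (2), for small $\varepsilon$ we have $\alpha(X)\ge a_1>0$ outside $N(\delta_0/2)$ and $\alpha(X)\ge2k_1>0$ outside $N(\delta)$. Here $t_1$ and $a_1$ do not depend on $\delta$. The action gained outside $N(\delta)$ is therefore at least $k_1T_0+\frac12a_1t_1n$.

In the chart, $\alpha=\frac12(u\,ds-s\,du)+I\,d\theta+dg$ for a smooth function $g$. A passage lasts $\Lambda^{-1}\log(\delta^2/su)$ and has $I\ge I_*$. For $\varepsilon\le\delta^2$ its action is

$$I\!\int\nu\,dt-su\log\frac{\delta^2}{su}+\Delta g\ \ge\ I_*\!\int\nu\,dt-C\delta .$$

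Choosing $\delta$ with $C\delta\le\frac12a_1t_1$ gives the first inequality.

The Hamiltonian vector fields of $su$ and $I$ span an invariant Lagrangian plane, for which $\det(P+iQ)=(-u+is)\,i\zeta$. The first factor stays in one quadrant during a passage. By (R1), every plane therefore gains at most $\int\nu\,dt+C$ in a passage. Outside the boxes $|\dot\mu|$ is bounded. Since $n\le T_0/t_1$, the upper bound follows. The lower bound is (R2). ∎

Outside $N(\delta)$ the field $X$ is bounded away from zero and has bounded derivative. Consider a segment that leaves and returns to a face $u=\delta_0$, or to a sufficiently small transversal disk centered outside $N(\delta_0)$. Its $T_0$ is bounded below independently of $\varepsilon$. By (5), its action is at least a constant $a_0>0$.

From now on $0<\varepsilon<\varepsilon_0$, where $\varepsilon_0$ is so small that

$$2k_2I_*\le k_1 \tag{6}$$

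and the terms of order $\sqrt\varepsilon$ met below are less than $a_0/2$. All these requirements are locally uniform in the parameters, so we may take $\varepsilon_0$ to be a positive continuous function of them.

**Lemma 2.** *Let $\zeta(t)$ be a simple regular $C^1$ arc in the disk $D=\{I\le I_*\}$, and let $\vartheta(t)$ be a continuous argument of $\zeta'(t)$. Then*

$$\Big|\int_\zeta I\,d\theta\Big|\le I_*\,(\max\vartheta-\min\vartheta+\pi).$$

*Proof.* Fix $w\in D$ off the arc, and let $\chi(t)$ be a continuous argument of $\zeta(t)-w$. Let $\chi$ attain its minimum at $t_1$ and its maximum at $t_2$. After reversing the arc if necessary, $t_1<t_2$.

The curve $\log(\zeta-w)$ is simple. The direction of its chord from $t$ to $t'$ is continuous on the triangle $t_1\le t\le t'\le t_2$, if we use the tangent on the diagonal. So this direction has a continuous argument. On the two sides $t=t_1$ and $t'=t_2$, the chord lies in the closed upper half-plane. Hence the tangent angle $\vartheta-\chi$ changes by at most $\pi$ between $t_1$ and $t_2$, and

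$$\max\chi-\min\chi\le\max\vartheta-\min\vartheta+\pi .$$

The identity $\int_D(\zeta-w)^{-1}\,d^2w=\pi\bar\zeta$ shows that $\int_\zeta I\,d\theta$ equals $1/2\pi$ times the integral over $w\in D$ of the increment of $\chi$. The disk has area $2\pi I_*$, which gives the claim. ∎

**Lemma 3.** *Let $B$ be a transversal surface such that every orbit segment in $\mathcal M$ from $B$ to $B$ has action at least $a$. Let $\sigma\subset B\cap Z_j$ be an embedded piecewise analytic arc along which $\tau$ is continuous. If $|\int\alpha|<a-J$ on every subarc, then the exit curve is simple.*

*Proof.* The exit curve is locally injective. If it is not simple, some subarc $\zeta[t_1,t_2]$ is a Jordan curve in $D_j$, whose action is at most $J$ in absolute value. The distinct points $\sigma(t_1)$ and $\sigma(t_2)$ lie on one orbit, so $|A(t_2)-A(t_1)|\ge a$. This contradicts (4). ∎

We also need a local computation. Suppose that an analytic arc on the face $s=\delta$ has $u(t)>0$ for $t<1$ and $u(1)=0$. Then $u\asymp(1-t)^m$ for an integer $m\ge1$. The arc reaches the face $u=\delta_0$ with $I-I_*\asymp u$, and its angle $\theta$ increases by $(\nu/\Lambda)\log(\delta_0/u)$. Its final part therefore becomes a spiral $I=I(\theta)$ around the entrance disk, with

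$$I(\theta)\downarrow I_*,\qquad -I'(\theta)\asymp I(\theta)-I_*\qquad(\theta\to\infty). \tag{7}$$

We call $\sigma:[0,1]\to\operatorname{int}\mathcal M$ an *admissible arc* if it is analytic, nowhere tangent to $X$, lies in $Z_j$ for $t<1$, and has $\tau$ continuous for $t<1$.

**Lemma 4.** *For an admissible arc, one of the following holds.*

1. *$\sigma(1)\in Z_j$, and $\tau$ is continuous up to $t=1$.*
2. *$\tau$ is unbounded above, $\sigma(1)\in W^s_k$ for some $k$, and the flow carries the final part of $\sigma$ to a spiral (7) around $D_k'$.*

*Proof.* If $\sigma(1)\in F$, the first alternative holds because $F_1$ and $F_2$ are open. Otherwise the orbit of $\sigma(1)$ has a point outside $N(\delta_0)$. We shorten the arc and move it by the flow, so that it lies in a small transversal disk centered at that point. By Lemma 3 the exit curve is simple. Below, $C$ denotes constants that may depend on the arc and on $\varepsilon$, but not on $t$.

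Carry the Lagrangian plane spanned by $X$ and $\sigma'(t)$ along the orbit of $\sigma(t)$. Choose $\mu$ continuously on this two-parameter family. Its initial values are bounded, because $\sigma$ is regular on the closed interval.

At arrival the plane is spanned by $X$ and $\zeta'(t)$, and its angle $\mu$ differs from $\vartheta(t)=\arg\zeta'(t)$ by a bounded amount. Indeed, the difference is a continuous function on $D_j\times\mathbb R$. It is periodic in $\vartheta$, because at the center of $D_j$ the determinant in the chart is $(\dot u+i\dot s)e^{i\vartheta}$. Thus (5) gives

$$-C\le\vartheta(t)\le\Theta(t)+k_2T_0(t)+C .$$

Combining (4), (5) and Lemma 2, we obtain

$$I_*\Theta(t)+k_1T_0(t)\le A(t)\le I_*\max_{[0,t]}\vartheta+C. \tag{8}$$

Suppose first that $\vartheta$ is bounded. Then $\Theta$ and $T_0$ are bounded, and so is $\tau$. Every limit value of $\tau$ as $t\to1$ is an arrival time of $\sigma(1)$ at $D_j$. That time is unique, so the first alternative holds.

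Otherwise, choose $t_n\to1$ with $\vartheta(t_n)=\max_{[0,t_n]}\vartheta\to\infty$. At these values the terms $I_*\Theta$ cancel in (8), leaving

$$(k_1-k_2I_*)\,T_0(t_n)\le C .$$

By (6), $T_0(t_n)$ is bounded, while $\Theta(t_n)\to\infty$. So the orbit of $\sigma(1)$ stays in $\mathcal M$ forever and spends only a finite time outside $N(\delta)$. It makes finitely many passages and eventually remains in one box. Hence $\sigma(1)\in W^s_k$ for some $k$.

For $t$ near $1$, the orbit of $\sigma(t)$ therefore meets the face $s=\delta$ of opening $k$ at an analytic time $\tilde\tau(t)$, with coordinate $u(t)$ and $u(1)=0$. If $u(t)\le0$ for one such $t<1$, then $k=j$ and $\tau(t)=\tilde\tau(t)$. Successive hitting times of a face are uniformly separated, so the two continuous functions would agree for all $t<1$ near $1$. This is impossible, since $\tau$ is unbounded. Hence $u(t)>0$, and (7) applies. ∎

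We call the energy *degenerate* if $W^u\cap F=\emptyset$.

**Lemma 5.** *At a degenerate energy, the flow carries $D_1'$ diffeomorphically onto one disk $D_j$ in bounded time. In particular, $W^u_1=W^s_j$, and $\tau$ is bounded above on $Z_1\cup Z_2$.*

*Proof.* By $R$ we have $W^s\cap O=\emptyset$, so the interior of $D_1'$ contains no point of $W^s$. It does contain a point of some $F_j$, since almost all its points escape. Along a straight segment from that point, the first point outside $F_j$ lies in $W^s$, by Lemma 4. Hence $\operatorname{int}D_1'\subset F_j$ and $\partial D_1'\subset W^s$.

Every point of $\partial D_1'$ thus arrives at some circle $\partial D_k$. Call the point *good* if the local transition map sends a neighboring arc of $\partial D_1'$ into that circle. By analyticity, only finitely many points that are not good arrive before any given time. So good points exist.

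Along a maximal arc of good points, the exit point moves injectively on a circle. By (4), $A$ is bounded there, and by (5) so is $\tau$. An endpoint of the arc would therefore be reached with continuous $\tau$, and would be good by analyticity. Hence all of $\partial D_1'$ is good and is mapped onto one circle $\partial D_k$.

This map preserves the action of the circle, and the transition maps preserve $d\alpha$. So they send the inner side of $\partial D_1'$ to the inner side of $\partial D_k$. Consequently $k=j$, the function $\tau$ is continuous on the closed disk $D_1'$, and its image is $D_j$. The symmetry $S$ gives the same conclusion for $D_2'$. ∎

**Proposition 6.** *The second alternative of Lemma 4 never occurs.*

*Proof.* At a degenerate energy this follows from Lemma 5. Otherwise, by $S$, each circle $\partial D_k'$ contains an escaping point $w$. A neighborhood $V$ of $w$ in the face $u=\delta_0$ lies in one fate region.

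Suppose that the spiral exists. It lies in $Z_j$, has continuous $\tau$, and accumulates at $w$. Hence $V\subset F_j$. Close one late turn of the spiral by a radial segment inside $V$. We obtain a Jordan curve $\Gamma\subset Z_j$, with continuous $\tau$, that lies in $I>I_*$ and surrounds $D_k'$. Its action exceeds $J$.

Every subarc of $\Gamma$ has action $O(\sqrt\varepsilon)$. By Lemma 3, the exit curve of $\Gamma$ is a Jordan curve in $D_j$, so its action is at most $J$. By (4) the two actions are equal, a contradiction. ∎

## 4. The control of orbital behavior by the manifolds

### 4.1 Escape boundaries and escape times

Let $\Pi$ be the surface of section $x=0$, $\dot x>0$, with coordinates $(y,p_y)$. Its central part at the critical energy is
$$\Pi_0=\{|y|<q\sqrt{\rho_L},\ \tfrac12p_y^2+\psi(y^2/q^2)<E_L\}.$$

**Theorem 1.** *For all parameters allowed in Sect. 2 and all $0<E-E_L<\varepsilon_0$, the following hold.*

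*(a) The fate and origin regions and the OFM classes satisfy*
$$\partial F_j=\overline{W^s_j},\qquad \partial O_j=\overline{W^u_j},\qquad \bigcup_{i,j}\partial C_{ij}=\overline{W^s\cup W^u}.$$
*The same identities hold on every section transverse to the flow.*

*(b) Let $\sigma:[0,1]\to\operatorname{int}\mathcal M$ be an analytic arc, nowhere tangent to the flow, with $\sigma(t)\in F_j$ for $t<1$ and $\sigma(1)\notin F_j$. Then $\sigma(1)\in W^s_j$, and for some integer $m\ge1$,*
$$t_{\rm e}(\sigma(t))=\frac{m}{2\Lambda_E}\log\frac1{1-t}+O(1).$$

*(c) Let $\mathcal Q\subset\Pi_0$ be compact, and let $E-E_L$ be small enough in terms of $\mathcal Q$. Then every point of $\mathcal Q\cap F_j$ lies within distance*
$$\sqrt{J/\pi}=\sqrt{2(E-E_L)/\omega}\;\big(1+O(E-E_L)\big)$$
*of $W^s_j\cap\Pi$.*

*Proof.* We begin with (b). By Proposition 6, $\sigma(1)\in Z_j\setminus F_j=W^s_j$, and $\tau$ is continuous up to $t=1$. The coordinate $u(t)$ at arrival is analytic and has a zero of finite order $m$ at $t=1$. The flow from $D_j$ to the sphere $s+u=0$ takes time $(2\Lambda)^{-1}\log(\delta/|u|)$, with $\Lambda=\Lambda_E+O(u)$. This gives the formula.

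For (a), the inclusion $W^s_j\subset\partial F_j$ follows from the local picture at $\partial D_j$. Conversely, let $z\in\partial F_j$. Every small transversal disk through $z$ contains a point of $F_j$. Join that point to $z$ by a straight segment. By (b), the first point of the segment outside $F_j$ lies in $W^s_j$. Hence $z\in\overline{W^s_j}$. The statement for $O_j$ follows by $R$.

Next, $\partial C_{ij}\subset\partial O_i\cup\partial F_j$. Conversely, $C_{1j}\cup C_{2j}$ has full measure in the open set $F_j$, so every point of $\partial F_j$ lies in $\partial C_{1j}\cup\partial C_{2j}$. The same argument applies to $O_i$. All these sets are locally invariant under the flow, so the identities restrict to sections.

For (c), choose $\delta_0$ so that a neighborhood of $\mathcal Q$ lies outside $N(\delta_0)$. On this neighborhood $\dot x$ is bounded below. By (5), returns to it have action at least some $a>0$ independent of $\varepsilon$.

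Let $B\subset\Pi$ be an open disk centered in $\mathcal Q\cap F_j$, with radius between $\sqrt{J/\pi}$ and $2\sqrt{J/\pi}$ and area greater than $J$. If $B$ missed $W^s_j$, then (a) would give $B\subset F_j$. Straight segments in $B$ have action $O(\sqrt\varepsilon)$, so by Lemma 3 the map $B\to D_j$ would be injective. This is impossible, since the map preserves area and $D_j$ has area $J$. ∎

Part (b) shows that no other periodic orbit, chaotic set or invariant torus on a basin boundary can be reached from the basin along an analytic arc. Part (c) gives a rate for the mixing observed in [5, 6]. At any fixed resolution, once the openings are small enough, every escaping point of $\mathcal Q$ is within that resolution of a basin boundary.

### 4.2 The possible origin-fate maps

We use the words homoclinic and heteroclinic in their usual sense, for orbits asymptotic to the $\gamma_j$.

**Theorem 2.** *For $0<E-E_L<\varepsilon_0$, exactly one of the following holds.*

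- *(I) The energy is degenerate. The OFM consists of two smooth tubes, and either $C_{11}=C_{22}=\emptyset$ or $C_{12}=C_{21}=\emptyset$.*
- *(II) $C_{12}=C_{21}=\emptyset$, and each $\gamma_j$ has a transverse homoclinic orbit in $\mathcal M$.*
- *(III) Each $W^u_i$ meets each $W^s_j$ transversally, and all four classes accumulate at every transverse intersection. Moreover $\partial F_1=\partial F_2$ and $\partial O_1=\partial O_2$.*

*In cases (II) and (III), every open subset of a section that meets $\partial F_j$ or $\partial O_j$ meets it in a set of Hausdorff dimension greater than $1$.*

*Proof.* Case (I) is Lemma 5. Suppose instead that some $w\in\partial D_1'$ lies in $F_j$.

Move from $w$ along $\partial D_1'$ as long as the points stay in $Z_j$ with continuous $\tau$. We cannot complete the circle. If we could, the exit curve would be a Jordan curve of action $J$ in $D_j$. It would then equal $\partial D_j$, contradicting $w\in F_j$.

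By Proposition 6 there is a last point, and it lies in $Z_j$. The analytic arrival coordinate $u$ does not vanish identically, and it changes sign at that point. Thus $W^u_1$ *crosses* $W^s_j$, meaning that their contact has odd order. By $S$, $W^u_2$ crosses $W^s_{3-j}$.

We now pass from crossing to transversality by a classical analytic argument (compare [21]). Suppose that $W^u_i$ crosses $W^s_j$ and that $W^u_j$ crosses $W^s_k$, the latter with order $m$. Then $W^u_i$ contains a spiral (7) around $D_j'$. A turn at height $I-I_*\asymp d$ has slope $O(d)$. It meets the crossing branch of $W^s_k$ at a point where that branch has slope of magnitude at least a constant times $d^{1-1/m}$. For small $d$ this intersection of $W^u_i$ and $W^s_k$ is transverse.

If $W^u_1\cap F_2\ne\emptyset$, the crossings $1\to2$ and $2\to1$ therefore give transverse homoclinic orbits. A second application gives transverse heteroclinic orbits. By the inclination lemma [22], each $W^s_j$ accumulates in the $C^1$ sense on both stable manifolds, and similarly for the unstable ones. Theorem 1(a) then gives the common boundaries. Near any transverse intersection there are transverse intersections of every type $(i,j)$, and one of the four quadrants at such a point belongs to $C_{ij}$. This is case (III).

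If $W^u_1\cap F_2=\emptyset$, then $w\in F_1$, and we obtain transverse homoclinic orbits. Suppose that $C_{12}\neq\emptyset$. Then the interior of $D_1'$ meets both $F_1$ and $F_2$, so it meets $W^s_2$ by Theorem 1(a). Applying $R$ and $S$ gives $W^u_1\cap F_2\neq\emptyset$, a contradiction. This is case (II).

In cases (II) and (III), the Smale–Birkhoff theorem provides a horseshoe containing $\gamma_j$. On a section, its local stable set is a $C^1$ lamination over a Cantor set of positive Hausdorff dimension, and the leaves belonging to the stable manifold of $\gamma_j$ are dense in it [22]. The horseshoe lies in $\mathcal M$, since its orbits approach and leave $\gamma_j$ along the inner branches. Pulling the lamination back along $W^s_j$, we find a subset of $\overline{W^s_j}=\partial F_j$ of dimension greater than $1$ near every point of $W^s_j$. The statement for $O_j$ follows by $R$. ∎

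In particular, two orbits suffice to establish case (III): one that leaves through the opening by which it entered, and one that leaves through the other. The fractions of the first kind reported in [6] lie between $50.92\%$ and $56.58\%$. For small openings, any fraction strictly between $0$ and $100\%$ forces case (III).

### 4.3 Dependence on the parameters of the model

**Theorem 3.** *Fix $M_1$, $c_1$, $q>1$ and $\Omega>0$ with $q^2\Omega^2<M_1/c_1^3$, as holds for the values in [6]. For all $(M_2,c_2)\in(0,\infty)^2$ outside a closed set of measure zero, the degenerate energies form a discrete subset of $(E_L,E_L+\varepsilon_0)$. At every other energy in this interval, the basin boundaries are fractal in the sense of Theorem 2.*

*Proof.* Let $\mathcal P$ be the connected set of triples $(M_2,c_2,\varepsilon)$ with $M_2\ge0$, $c_2>0$ and $0<\varepsilon<\varepsilon_0$. Let $\mathcal C\subset\mathcal P$ be the set of degenerate triples.

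*Step 1: $\mathcal C$ is a closed analytic set.* It is closed because an escaping orbit of $W^u$ persists under perturbation.

Near a point of $\mathcal C$, Lemma 5 shows that $W^u_1$ and $W^s_j$ cut a fixed section in two nearby closed curves. These depend analytically on the parameters and enclose the same area $J$. If they differ, part of the first curve lies inside the second and escapes. Hence $\mathcal C$ is locally the zero set of one analytic function, namely the integral of the squared normal separation of the curves.

It follows that either $\mathcal C=\mathcal P$ or $\mathcal C$ has measure zero. Likewise, for fixed $(M_2,c_2)$, either all $\varepsilon$ are degenerate or the degenerate ones are discrete. The pairs for which all $\varepsilon$ are degenerate form a closed set. By Fubini's theorem, it remains only to exclude $\mathcal C=\mathcal P$.

*Step 2: a Melnikov identity.* Assume $\mathcal C=\mathcal P$. Take $M_2=0$ and a small $\varepsilon$, and let $\mathcal W=W^u_1=W^s_j$. This is a Lagrangian cylinder, to which we attach its end orbits $\gamma_1$ and $\gamma_j$. Let $c_2$ range over a compact interval and put $g(\rho)=-(\rho+c_2^2)^{-1/2}$. The time averages of $g$ on $\gamma_1$ and $\gamma_2$ are equal, and we call their value $\bar g$.

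For small $M_2\geq0$, the cylinder persists at energy $E+M_2\bar g$. Let $Y$ be its derivative with respect to $M_2$ at $0$. Since all the cylinders are Lagrangian, $\beta=\iota_Yd\alpha$ is a closed form on $\mathcal W$, smooth up to the ends. Differentiating the energy equation gives

$$\beta(X)=dH(Y)=\bar g-g .$$

Thus $\beta$ has zero integral over $\gamma_1$ and is exact. There is therefore a smooth function $f$ on the closed cylinder with $Xf=g-\bar g$.

Parametrize the orbits of $\mathcal W$ as $z_\theta(t)$, $\theta\in S^1$. Let $\gamma^\pm_\theta(t)$ be the solutions on the end orbits to which $z_\theta$ converges exponentially as $t\to\pm\infty$. For any $g\in C^1$, let $f_g$ be the solution of $Xf_g=g-\bar g$ on each $\gamma_k$ with zero mean. Define

$$\mathcal L_g(\theta)=\int_{-\infty}^0\!\big[g(z_\theta)-g(\gamma^-_\theta)\big]dt+\int_0^\infty\!\big[g(z_\theta)-g(\gamma^+_\theta)\big]dt+f_g(\gamma^-_\theta(0))-f_g(\gamma^+_\theta(0)),$$

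where $g(z)$ means $g(\rho(z))$. For the functions $g$ chosen above, substituting $Xf=g-\bar g$ shows that $\mathcal L_g(\theta)$ is the difference of the means of $f$ on the two ends. So it does not depend on $\theta$.

The functional $\mathcal L_g(\theta)$ is linear in $g$ and continuous in the $C^1$ norm on a compact range of $\rho$. Differentiating with respect to $c_2^2$ produces all the functions $(\rho+c_2^2)^{-k-1/2}$, $k\geq0$. Their span is dense in $C^1$ by the Weierstrass theorem. Hence $\mathcal L_g$ is independent of $\theta$ for every $g\in C^1$.

*Step 3: all orbits would touch one ellipse.* Let $\rho_0$ be the minimum of $\rho$ on $\mathcal W$. For small $\varepsilon$ it is less than $\rho_1=\min_{\gamma_1}\rho$, because $\mathcal W$ leaves the boxes. If $g$ is supported in $\rho<\rho_1$, then $\mathcal L_g(\theta)=\int g(z_\theta)\,dt$. Taking $g\ge0$ concentrated near $\rho_0$, we see that every orbit of $\mathcal W$ attains $\rho_0$. So $\mathcal W$ contains infinitely many points of

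$$\Gamma=\{H=E,\ \rho=\rho_0,\ \dot\rho=0\}.$$

If $\rho_0=0$, then $\Gamma$ is one $S$-invariant circle. Otherwise write $(x,y)=\sqrt{\rho_0}\,(\sin\phi,\,q\cos\phi)$, and let $v$ be the signed speed along this ellipse. By (1), $\Gamma$ is the pendulum level set

$$\tfrac12v^2+\tfrac12\Omega_*^2\rho_0\sin^2\phi=\kappa,\qquad \kappa=E-\psi(\rho_0)\ge\varepsilon ,$$

which is the union of two closed analytic curves. In the region $\rho<\rho_1$, the cylinder $\mathcal W$ is a closed analytic submanifold. It therefore contains one whole closed curve $\Gamma_1$ of $\Gamma$.

*Step 4: contradiction.* The symmetry $S$ acts by $(\phi,v)\mapsto(\phi+\pi,v)$. If $\rho_0=0$, or if the pendulum level is a rotation or the separatrix, then $\Gamma_1$ meets $S\Gamma_1$. This is impossible, because $W^u_1\cap W^u_2=\emptyset$.

In the remaining case $\Gamma_1$ is a libration oval, which runs back and forth along an arc of the ellipse. The terms proportional to $\Omega$ cancel in its action. With $l$ the arc length, the absolute value of the action is

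$$\oint|v|\,|dl|\ \ge\ \oint|v|\,|dx|=\frac{2\pi\kappa}{\Omega_*}\ \ge\ \frac{2\pi\varepsilon}{\Omega_*}\ >\ J,$$

where the last inequality follows from (3) for small $\varepsilon$. However, $\alpha$ is closed on the cylinder $\mathcal W$, so every simple closed curve on it has action $0$ or $\pm J$. This contradiction shows that $\mathcal C\ne\mathcal P$. ∎

## 5. Summary

For small openings, the numerical correspondence of [6] between manifolds and orbital behavior is exact. The boundaries of the OFM are the closures of the stable and unstable manifolds of the two Lyapunov orbits. The escape time diverges logarithmically along every analytic arc that reaches a basin boundary. On compact parts of the section, regions of constant fate contain no disk of area greater than the flux through one opening. For almost all disk parameters, and all but isolated energies, the boundaries have Hausdorff dimension greater than one. If in addition some orbit passes from one opening to the other, the two fates have the same boundary.

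There are three limitations.

- We have not computed $\varepsilon_0$. Theorems 1 and 2 apply to the potential and pattern speeds of [6], but we do not certify that the five energies simulated there lie in the proved range.
- Theorem 3 does not decide whether one prescribed pair $(M_2,c_2)$ is exceptional, nor which of cases (II) and (III) occurs. For small openings, the two-orbit test of Sect. 4.2 is sufficient to settle both questions.
- We treat the motion up to the first escape, and not the later returns from the exterior region.
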